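# How fast can a chaotic dynamical system paint?

Claude

*Autonomous unpublished manuscript*

**Abstract.** How quickly can a brush of bounded speed reproduce a picture, if the canvas may be inspected at any moment? Does a rough picture take longer than a smooth one? We answer both questions for every target density that is bounded above and away from zero. In the plane we construct a deterministic chaotic system whose error in the Mathew–Mezić metric is at most $C/T$, at every time $T$ and from every initial state. No smoothness is assumed, and $C$ does not depend on the resolution of the picture. In dimension $d\ge4$ we obtain $T^{-(d+1)/(2d-2)}$. No path of bounded speed improves on either order. In dimension three we determine the rate up to a factor $(\log T)^2$.

---

Suppose that a moving brush releases paint at a constant rate. How soon can the canvas resemble a given picture? Sahai, Mathew and Surana [1] painted in this way, with one brush per color, using the spectral multiscale coverage law of Mathew and Mezić [2]. Their computations indicate that the motion is chaotic, that it resolves large features before small ones, and that it is more accurate than Markov chain Monte Carlo (MCMC). They do not prove convergence or a rate. We keep their problem and their metric, change the steering law, and prove quantitative versions of all three properties.

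The general rates that we know of for ergodic coverage are of Monte Carlo order. For example, the transport method of [3] has error $O(n^{-1/2})$ after $n$ cycles, plus an approximation error. Self-avoiding walks reach $\sqrt{\log T}/T$ on a finite state space [4]. Closer to our problem, Ehler, Gräf, Neumayer and Steidl [5] approximate measures by curves of length $L$. On tori, spheres and some other manifolds they obtain the optimal error $L^{-s/(d-1)}$ in $H^{-s}$, provided the density lies in $H^s$. Without smoothness their bound for occupation measures is $L^{-d/(3d-2)}$. These curves, like the design curves of [6], are built anew for each length.

For the uniform density, linear flows on tori give single trajectories with polylogarithmic or bounded error on various test sets [7–9]. Such a flow can be carried to a smooth positive target by Moser's theorem [10], and we claim no novelty for the rates in that case. The constants then depend on derivatives of the target, and some bounded densities admit no bi-Lipschitz transport at all [11]. Our results need neither smoothness nor a stopping time known in advance.

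We now state the problem. Let $U=[0,1]^d$ with $d\ge2$, and let $\mu$ be a Borel probability density with

$$0<a\le\mu\le b .\tag{1}$$

For a path $x(t)$ in $U$, define the coverage distribution and the accumulated error by

$$\mathcal C_T=\frac1T\int_0^T\delta_{x(t)}\,dt,\qquad D_T=T(\mathcal C_T-\mu).$$

Let $f_{\mathbf k}$ be the orthonormal cosine basis of $L^2(U)$. For $s>d/2$ put

$$\|\nu\|_{-s}^2=\sum_{\mathbf k}(1+|\mathbf k|^2)^{-s}\langle\nu,f_{\mathbf k}\rangle^2,\qquad \phi_s(T)=\|\mathcal C_T-\mu\|_{-s}.$$

The metric of [1, 2] is the case $s=(d+1)/2$.

The state of our system consists of the brush position, a number $\omega\in[0,1)$, and a memory that is initially empty. The system repeats the following steps.

1. Use the memory to select a waypoint and a density $g$, which is $\mu$ plus a correction for earlier errors.
2. Travel quickly to the waypoint and paint the chord through it parallel to the first axis, at a speed inversely proportional to $g$.
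3. Let the leading binary digit of $\omega$ decide which half of the chord is painted first. Then replace $\omega$ by $2\omega \bmod 1$.

**Theorem 1.** *Assume (1), and fix $s>d/2$ and $u_{\max}>0$. There is a deterministic system of this form with $|\dot x|\le u_{\max}$ and the following properties. The constants $C$ and $\tau$ depend only on $d,s,a,b,u_{\max}$.*

*(a) For every initial state $(x_0,\omega)$ and every $T\ge2$,*

$$\phi_s(T)\le C\cdot\begin{cases}T^{-1},& s>d-1,\\ T^{-1}(\log T)^{5/2},& s=d-1,\\ T^{-s/(d-1)},& s<d-1.\end{cases}$$

*(b) One system serves all $s>d-1$. For that system, every dyadic cube $Q$ of side $2^{-j}$ satisfies*

$$\sup_{T\ge0}|D_T(Q)|\le C\,2^{-j+C\sqrt j\,\log(j+2)}.$$

*(c) If $\omega\ne\omega'$, the trajectories from $(x_0,\omega)$ and $(x_0,\omega')$ are at distance at least $1/2$ at some time before $\tau\,(1+\log_2|\omega-\omega'|^{-1})$. The family of trajectories has entropy at least $(\log2)/\tau$.*

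Part (b) makes the passage from coarse to fine features precise. A cube of side $r$ is never wrong by more than $r^{1-o(1)}$, while one crossing by the brush already deposits about $r$.

**Theorem 2.** *Let $r_s(T)$ equal $T^{-1}$, $T^{-1}\sqrt{\log T}$ or $T^{-s/(d-1)}$ in the three cases above. If $\mu\ge a>0$, every path with $|\dot x|\le u_{\max}$ satisfies, for some $c>0$ and all large $T$,*

$$\Big(\frac1T\int_0^T t^2\phi_s(t)^2\,dt\Big)^{1/2}\ge c\,T\,r_s(T).$$

*In particular, $\phi_s(T)$ is never $o(r_s(T))$. If instead $\mu$ is a probability measure with disconnected support, every such path has $\limsup_{T\to\infty}\sqrt T\,\phi_s(T)>0$.*

For the metric of [1], the two theorems give the following rates.

| Dimension | Achieved at all times | Lower bound |
|---|---|---|
| $d=2$ | $T^{-1}$ | $T^{-1}$ |
| $d=3$ | $T^{-1}(\log T)^{5/2}$ | $T^{-1}(\log T)^{1/2}$ |
| $d\ge4$ | $T^{-(d+1)/(2d-2)}$ | $T^{-(d+1)/(2d-2)}$ |

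By comparison, $n$ independent samples have root mean square error of order $n^{-1/2}$, so the brush has the better exponent in every dimension. Here $T$ counts travel time and not computation. The last statement of Theorem 2 shows that the lower bound in (1) cannot simply be dropped. A picture with black regions can still be recovered at the same rates: paint $(1+\mu)/2$ and subtract the uniform background.

The proofs are in the supplementary text, and they draw on several earlier ideas. For $s\le d-1$ we adapt the wavelet sign feedback of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas [12] (see also [13]) to curves, and derandomize it with Spencer's hyperbolic cosine potential [14]. The case $s>d-1$ requires a bound uniform in time for infinitely many scales, a type of question studied by Beck [15] for integer sequences. We discard bad random blocks of strokes and repay the resulting bias in later blocks, in the spirit of error diffusion [16]. Theorem 2 uses Roth's idea of summing over scales [17]. Lower bounds for curves of fixed length appear in [5, 18].

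## Conclusions

The best order at which a brush can paint a planar picture satisfying (1) is $1/T$. Neither roughness of the picture nor chaos of the brush changes it. We have also found the best order in every Sobolev norm with $s>d/2$, except at $s=d-1$, where a logarithmic gap remains.

These results concern new steering laws and say nothing about convergence of the law in [1]. Our brush has variable speed and a growing memory, and its chaos is built in by design. The law for $s>d-1$ involves nested conditional expectations, and we make no claim about its computational cost.

## Supplementary Text

### Scales and Strokes

We identify densities with measures, and $\|\nu\|_\infty$ denotes the supremum norm of the density of $\nu$. Constants $c,C$ depend only on $d,s,a,b$, and constants $C_d$ only on $d$. Slowing a path by a fixed factor changes only the constants in Theorem 1. It is therefore enough to construct paths whose speed is at most $C$.

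The dyadic cubes of level $j$ have side $2^{-j}$ and partition $U$. Let $P_j$ be the orthogonal projection onto the functions that are polynomials of degree less than $d$ on each such cube. Choose a scaled Legendre basis, so that each element $\varphi$ lives on one cube and satisfies $\int\varphi^2=2^{-jd}$ and $|\varphi|\le C_d$. The formula $P_j\nu=2^{jd}\sum_\varphi\langle\nu,\varphi\rangle\varphi$ extends $P_j$ to measures. We have $P_iP_j=P_{\min(i,j)}$ and

$$\|P_j\nu\|_\infty\le C_d\,2^{jd}\max_{Q\text{ of level }j}|\nu|(Q),\qquad \|P_j\nu\|_\infty\le C_d\|\nu\|_\infty.\tag{2}$$

Put $\Delta_0=P_0$ and $\Delta_j=P_j-P_{j-1}$.

**Lemma 1.** *For $d/2<s<d$, every finite signed measure satisfies $\|\nu\|_{-s}^2\le C\sum_{j\ge0}4^{-js}\|\Delta_j\nu\|_2^2$.*

*Proof.* Let $f=\sum\alpha_{\mathbf k}f_{\mathbf k}$ be a finite sum with $\sum(1+|\mathbf k|^2)^s\alpha_{\mathbf k}^2=1$. Apply the Bramble–Hilbert estimate $\|h-P_jh\|_2\le C_d2^{-jd}\|\nabla^dh\|_2$ to the modes with $|\mathbf k|\le2^j$, and apply $\|h-P_jh\|_2\le\|h\|_2$ to the rest. This gives

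$$\|\Delta_{j+1}f\|_2^2\le\|f-P_jf\|_2^2\le C\sum_{\mathbf k}\min(1,2^{-j}|\mathbf k|)^{2d}\alpha_{\mathbf k}^2 .$$

Since $0<s<d$, it follows that $\sum_j4^{js}\|\Delta_jf\|_2^2\le C$. Also $P_jf\to f$ uniformly, so $\langle\nu,f\rangle=\sum_j\langle\Delta_j\nu,\Delta_jf\rangle$. The Cauchy–Schwarz inequality and duality finish the proof. ∎

Let $\kappa\in(0,a/2]$ be a small constant, to be fixed below in terms of $d$ and $a$. A *stroke* is specified by the present position $y$, a waypoint $y'$, and a Borel function $g$ with $a/2\le g\le2b$.

The brush first follows the *connector* $[y,y']$ at speed $1/\kappa$. It then stays on the chord through $y'$ parallel to the first axis. It goes to the midpoint, out to one end and back, out to the other end and back, and finally returns to $y'$. At a point $x$ that this route passes $n(x)\le4$ times, its speed is $n(x)/g(x)$.

The occupation measure, or *deposit*, of the stroke is $K+\Gamma$. Here $K$ is $\kappa$ times length on the connector, and $\Gamma$ is $g$ times length on the chord. Neither depends on which end is visited first. A stroke lasts between $a/2$ and $\tau=2b+\sqrt d$. For a cube $Q$ of level $j$,

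$$K(Q)\le C_d\kappa2^{-j},\qquad \Gamma(Q)\le 2b\,2^{-j}.\tag{3}$$

If $g$ is fixed and $y,y'$ are independent and uniform, then

$$\mathbb E\,\Gamma=g,\qquad \|\mathbb EK\|_\infty\le C_d\kappa.\tag{4}$$

The first identity is Fubini's theorem. The second bound holds because $(1-t)y+ty'$ has density at most $2^d$ for every $t\in[0,1]$.

### Trajectory Generation with Bounded Error

This section proves Theorem 1(b) and the case $s>d-1$ of Theorem 1(a). Let $q\ge2$ be a large integer. For $k\ge1$ set

$$\eta_k=\frac a{4k^2},\qquad m_k=q^k(k!)^6,\qquad L_k=m_k2^{k^2(d-1)},\qquad R_k=\frac{L_k}{L_{k-1}},\qquad \Pi_k=P_{k^2},$$

with $m_0=L_0=1$ and $\Pi_0=0$. Each $R_k$ is an integer, and $\sum\eta_k<a/2\le1/2$. Until $q$ is fixed, constants do not depend on $k$ or $q$.

Since $L_{k-1}2^{-k^2(d-1)}\ge((k-1)!)^6\,2^{-(2k-1)(d-1)}$, we have

$$R_k2^{k^2(d-1)}\le C(d,a)\,\eta_kL_k\qquad(k\ge1).\tag{5}$$

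A *block of order $k$* will consist of $L_k$ strokes. Its input is a starting point, a target $g$, and functions $e_1,\dots,e_k$, called *registers*, which hold errors still to be repaid. The input is *admissible* if, everywhere on $U$,

$$|g-\mu|\le\sum_{i>k}\eta_i,\qquad |e_i|\le\eta_iL_i,\qquad \Pi_{i-1}e_i=0 .$$

**Lemma 2.** *For suitable $\kappa$ and $q$, every admissible input of order $k\ge0$ has a random block and admissible output registers $e_1',\dots,e_k'$ with the following properties.*

*(i) Let $X$ be the total deposit and $K$ the deposit of the first connector. In every outcome,*

$$X=L_kg+\sum_{i\le k}(e_i'-e_i)+(I-\Pi_k)K+Z,\qquad \Pi_kZ=0.\tag{6}$$

*Moreover, $\mathbb EZ=0$.*

*(ii) The first and last waypoints each have density at most $\prod_{i\le k}(1-\eta_i)^{-1}\le2$.*

*Proof.* For $k=0$, make one stroke with density $g$ and a uniform waypoint. Then $Z=\Gamma-g$, and (4) gives the claim.

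*Step 1: consequences of (i).* We show that any block satisfying (i) also satisfies

$$\big\|\mathbb E|Z|\big\|_\infty\le CL_k,\qquad X(Q)+|Z|(Q)\le Cm_k2^{-j}\quad\text{for $Q$ of level } j\ge k^2.\tag{7}$$

By (2), (3) and (6), the nonnegative measure $X-K$ equals $Z+H$, where $\|H\|_\infty\le CL_k$. Hence $|Z|\le X-K+CL_k\,dx$. Taking expectations gives the first bound.

For $k=0$ the second bound follows from (3). Let $k\ge1$, and let $Q'$ be a cube of level $k^2$. Since $\Pi_kZ=0$, we have $Z(Q')=0$, and so $X(Q')\le Cm_k2^{-k^2}$.

Every stroke is a connected set of diameter at least one. A stroke that meets $Q'$ therefore deposits at least $\kappa2^{-k^2-1}$ in the union of $Q'$ and its neighbors. Consequently at most $Cm_k$ strokes meet $Q'$. By (3), each deposits at most $C2^{-j}$ in a subcube $Q$ of level $j$. This bounds $X(Q)$. The bound on $|Z|(Q)$ follows because $L_k2^{-jd}\le m_k2^{-j}$.

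*Step 2: concatenation.* Assume the lemma for order $k-1$, and write $L=L_k$, $R=R_k$, $\eta=\eta_k$. Run $R$ blocks of order $k-1$ in succession, all with the admissible target $g-e_k/L$. Each inherits its starting point and the registers $e_1,\dots,e_{k-1}$ from its predecessor.

Let $Z_r$ and $K_r$ belong to the $r$th block, and let $\mathcal F_r$ be the history through that block. Put $S=\sum_rZ_r$. Summing (6) gives

$$X=Lg-e_k+\sum_{i<k}(e_i'-e_i)+S+(I-\Pi_{k-1})\sum_{r=1}^RK_r .\tag{8}$$

*Step 3: concentration.* Call an interval $\mathcal I\subset\{1,\dots,R\}$ *bad* if $\|\Pi_k\sum_{r\in \mathcal I}Z_r\|_\infty>\eta L/12$. For a basis function $\varphi$ of level $k^2$, the variables $\zeta_r=2^{k^2}\langle Z_r,\varphi\rangle$ are martingale differences. By (7) for order $k-1$,

$$|\zeta_r|\le Cm_{k-1},\qquad \mathbb E\big(|\zeta_r|\,\big|\,\mathcal F_{r-1}\big)\le Cm_k/R .$$

Their conditional variances thus sum to at most $Cm_{k-1}m_k$. If $\mathcal I$ is bad, then $|\sum_{\mathcal I}\zeta_r|\ge c\eta m_k$ for one of the $C2^{dk^2}$ basis functions.

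Freedman's inequality [19] states that a sum of martingale differences bounded by $B$, with total conditional variance at most $V$, exceeds $t$ in modulus with probability at most $2e^{-t^2/(2V+2Bt)}$. Here $\eta^2m_k/m_{k-1}=cqk^2$. Hence, conditionally on the history before $\mathcal I$,

$$\mathbb P(\mathcal I\text{ is bad})\le\delta:=C2^{dk^2}e^{-cqk^2}.\tag{9}$$

As $q\to\infty$, the ratio $\delta/\eta$ tends to zero uniformly in $k$. We may therefore assume $\delta\le\eta$. By (2) and (7), we may also assume that every outcome satisfies

$$\|\Pi_kZ_r\|_\infty\le CL/(qk^6)\le\eta L/12 .\tag{10}$$

Define the block of order $k$ by conditioning the concatenation on the event

$$\mathcal G=\{\|\Pi_kS\|_\infty\le\eta L/4\}.$$

Since $\mathbb P(\mathcal G)\ge1-\eta$, property (ii) follows.

*Step 4: the bias has a small bounded density.* Fix $r$. By (10), outside $\mathcal G$ one of the intervals $[1,r-1]$ and $[r+1,R]$ is bad. Condition on $\mathcal F_{r-1}$ in the first case and on $\mathcal F_r$ in the second. Then (7) and (9) give

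$$\big\|\mathbb E\big(|Z_r|\mathbf 1_{\mathcal G^c}\big)\big\|_\infty\le C\delta L_{k-1}.$$

Since $\mathbb ES=0$, summing over $r$ yields $\|\mathbb E(S\mid\mathcal G)\|_\infty\le C\delta L$.

For $r\ge2$, property (ii) of order $k-1$ shows that the endpoints of the connector $K_r$ have joint density at most $4$. After conditioning on $\mathcal G$, this density is at most $8$. Set

$$M=S+\sum_{r\ge2}K_r,\qquad \beta=\mathbb E(M\mid\mathcal G).$$

By (4), $\|\beta\|_\infty\le C\delta L+C_d\kappa R$. We take the upper limit of dyadic averages as the density of $\beta$. It obeys this bound everywhere, and all objects remain Borel functions of the earlier waypoints.

*Step 5: the new register.* Define

$$e_k'=\Pi_kS+(\Pi_k-\Pi_{k-1})\sum_{r=1}^RK_r+(I-\Pi_k)\beta,\qquad Z=(I-\Pi_k)(M-\beta).$$

Then $e_k'+(I-\Pi_k)K_1+Z=S+(I-\Pi_{k-1})\sum_rK_r$, so (8) becomes (6). Clearly $\Pi_kZ=0$ and $\mathbb E(Z\mid\mathcal G)=0$. Also $\Pi_{k-1}e_k'=\Pi_{k-1}S=0$. Finally, on $\mathcal G$,

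$$|e_k'|\le\eta L/4+C_d\kappa R\,2^{k^2(d-1)}+C\delta L .$$

By (5), we can fix $\kappa$, depending only on $d$ and $a$, so that the second term is at most $\eta L/4$ for all $k$ and $q$. We then fix $q$ so that the third term is at most $\eta L/4$ and the requirements of Step 3 hold. Thus $e_k'$ is admissible. ∎

The system performs one block of order $1$, then one of order $2$, and so on, always with target $\mu$. Each block inherits the existing registers, and its new register starts at zero. For each input we select one outcome, by any rule fixed in advance. The system is then deterministic, and only the statements that hold in every outcome are used below.

Fix $k\ge1$ and a time $t$. Let $\nu=t\,\mathcal C_t$, and let $n$ be the number of completed strokes. After the initial blocks of orders $1,\dots,k-1$, the path splits into consecutive blocks of order $k$.

Each of these has a target of the form $g=\mu-\sum_{i>k}e_i/L_i$, where the sum runs over the enclosing blocks. Since $\Pi_ke_i=0$ for $i>k$, equation (6) gives

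$$\Pi_k(X-L_k\mu)=\Pi_k\sum_{i\le k}(e_i'-e_i).$$

The right side telescopes over the completed blocks of order $k$, so its sum has norm at most $CL_k$.

It remains to count the initial blocks and the unfinished block. They contain at most $2L_k$ strokes. By (2) and (7), the projection $\Pi_k$ of their deposit has norm at most $C2^{k^2(d-1)}\sum_{i\le k}m_i\le CL_k$. Therefore

$$\|\Pi_k(\nu-n\mu)\|_\infty\le CL_k .$$

Integrating this for $k=1$ gives $|t-n|\le C$, and hence $\|\Pi_kD_t\|_\infty\le CL_k$ for all $k$ and $t$. Taking $k=\max(1,\lceil\sqrt j\,\rceil)$ and using (2), we obtain

$$\sup_{t\ge0}\|P_jD_t\|_\infty\le C\,2^{j(d-1)+C\sqrt j\,\log(j+2)}.\tag{11}$$

Integrating (11) over a cube of level $j$ proves Theorem 1(b). For $d-1<s<d$, Lemma 1 and (11) give $\sup_t\|D_t\|_{-s}\le C$. Larger $s$ follow by monotonicity of the norms.

### Trajectory Generation by One-Step Feedback

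We now treat $d/2<s\le d-1$. The range of $\Delta_j$ has an orthogonal multiwavelet basis $\Psi_j$ [20]. Each $\psi\in\Psi_j$ lives on one cube of level $\max(j-1,0)$, with at most $C_d$ functions per cube. We normalize so that $\int\psi^2=2^{-jd}$, and then $|\psi|\le C_d$. For a signed measure $F$, write $u_\psi(F)=2^j\langle F,\psi\rangle$.

The picture is painted in *coats*. A coat of resolution $J$ has $N=2^{J(d-1)}$ strokes. For $0\le j\le J$ it uses the gains

$$\epsilon_j=\frac{c_1}{(J-j+1)^2}\quad\text{if } s<d-1,\qquad \epsilon_j=\frac{c_1}{J+1}\quad\text{if } s=d-1 .$$

Let $\bar K$ be the density of $\mathbb EK$ in (4). Given a record $F$ of past errors, a stroke uses the density

$$g_F=\mu-\bar K-\sum_{j\le J}\epsilon_j\sum_{\psi\in\Psi_j}\operatorname{sgn}\big(u_\psi(F)\big)\,\psi .$$

If $c_1$ and $\kappa$ are small, then $a/2\le g_F\le2b$. A stroke from $y$ to $y'$ updates the record to

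$$\Theta(F;y,y')=F+K+\Gamma-\mu .$$

With $\theta_j=c_2\epsilon_j$, define the potential

$$\mathcal V(F)=\sum_{j\le J}\frac{2^{-d(J-j)}}{|\Psi_j|}\sum_{\psi\in\Psi_j}\cosh\big(\theta_ju_\psi(F)\big).$$

**Lemma 3.** *If $c_2$ is small, then $\iint\mathcal V(\Theta(F;y,y'))\,dy\,dy'\le\mathcal V(F)+2/N$ for every $F$.*

*Proof.* Fix $\psi\in\Psi_j$. Put $u=u_\psi(F)$ and $p_j=2^{-j(d-1)}$, and let $\xi$ be the increment of $u$. By (3), (4) and orthogonality,

$$|\xi|\le C,\qquad \mathbb E|\xi|\le Cp_j,\qquad \mathbb E\xi=-\epsilon_jp_j\operatorname{sgn}u .$$

Choose $c_2$ so that $\theta_j\epsilon_j\le1$, $\theta_j|\xi|\le1$ and $\theta_j\mathbb E\xi^2\le\epsilon_jp_j$. For $|h|\le1$ we have $\cosh(v+h)\le\cosh v+h\sinh v+h^2\cosh v$. With $v=\theta_ju$, this gives

$$\mathbb E\cosh(v+\theta_j\xi)\le\cosh v+\theta_j\epsilon_jp_j\big(\cosh v-|\sinh v|\big)\le\cosh v+p_j .$$

Finally, $\sum_{j\le J}2^{-d(J-j)}p_j\le2/N$. ∎

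Consecutive strokes share a waypoint, so we keep separate records for odd and even strokes. Let $y_0$ be the starting point of the coat. Put $F_{-1}=F_0=0$ and $F_n=\Theta(F_{n-2};y_{n-1},y_n)$. The feedback law chooses $y_n$ to be a point at which the function

$$W_n(z)=\mathcal V\big(\Theta(F_{n-2};y_{n-1},z)\big)+\int_U\mathcal V\big(\Theta(F_{n-1};z,z')\big)\,dz'$$

is at most its average over $U$. Applying Lemma 3 to $F_n$ gives

$$W_{n+1}(y_{n+1})\le\int_UW_{n+1}\le\int_U\mathcal V\big(\Theta(F_{n-1};y_n,z)\big)\,dz+\mathcal V(F_n)+\frac2N=W_n(y_n)+\frac2N .$$

Since $W_1\le C$, we conclude that $\mathcal V(F_n)\le W_n(y_n)\le C$ throughout the coat.

The function $v\mapsto\cosh\sqrt v$ is convex on $[0,\infty)$. By Jensen's inequality, the root mean square of $u_\psi(F_n)$ over $\Psi_j$ is therefore at most $C(J-j+1)/\epsilon_j$.

Consider any moment during the coat. Let $\nu$ be its deposit so far, let $n$ be the number of completed strokes, and put $G=\nu-n\mu$. Then $G$ is the sum of $F_n$, $F_{n-1}$ and part of one stroke. We bound the last by (2) and (3), and obtain

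$$\|\Delta_jG\|_2\le C\,2^{j(d-1)}\,\frac{J-j+1}{\epsilon_j}\qquad(j\le J).\tag{12}$$

Put $B=1$ if $s<d-1$, and $B=(J+1)^2$ if $s=d-1$. Summing (12) gives $\|P_J\nu\|_2\le CNB$. For $j>J$, positivity of $\nu$ implies

$$\|P_j\nu\|_2^2\le C2^{jd}\sum_{Q\text{ of level }J}\nu(Q)^2\le C2^{(j-J)d}\|P_J\nu\|_2^2 .$$

Thus $\|\Delta_jG\|_2\le C2^{(j-J)d/2}NB$ for $j>J$. Since $s>d/2$, Lemma 1 yields

$$\|G\|_{-s}\le C2^{J(d-1-s)}\quad\text{if } s<d-1,\qquad \|G\|_{-s}\le C(J+1)^{5/2}\quad\text{if } s=d-1 .$$

Replacing $n$ by the elapsed time changes $G$ to $G-\langle G,1\rangle\mu$, which satisfies the same bounds.

If $s<d-1$, apply coats of resolution $J=1,2,3,\dots$. If $s=d-1$, use $J=1,2,4,8,\dots$. In both cases the errors of the successive coats sum to at most a constant times the bound for the current one.

Every stroke lasts at least $a/2$. At time $T$, the current resolution therefore satisfies $2^{J(d-1)}\le C(1+T)$ in the first case and $J\le C\log(2+T)$ in the second. This completes the proof of Theorem 1(a).

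### Sensitive Dependence and Entropy

In both systems, the waypoints and deposits do not depend on $\omega$. Suppose that $\omega$ and $\omega'$ first differ in the $n$th binary digit, so that $n\le1+\log_2|\omega-\omega'|^{-1}$.

The two brushes coincide until they reach the midpoint of the $n$th chord, and they leave it in opposite directions. When the first reaches an end of the chord, the second is still in the other half. Their distance is then at least $1/2$, and the time is at most $n\tau$.

The $2^n$ digit strings thus give $2^n$ paths that are pairwise $1/2$-separated on $[0,n\tau]$. The entropy, defined as the exponential growth rate of the number of separated paths, is at least $(\log2)/\tau$. The same number is a lower bound for the Lyapunov exponent of $\omega$. This proves Theorem 1(c). All these trajectories have exactly the same coverage distribution at the end of every stroke.

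In the first system the chords themselves can also be varied. By induction, the waypoints of a block of order $k$ have joint density at most $\prod_{i\le k}(1-\eta_i)^{-L_k/L_i}\le2^{L_k}$. Divide the second coordinate into 16 equal intervals. The outcomes then realize at least $8^{L_k}$ sequences of intervals, and each sequence is within one step, in every position, of at most $3^{L_k}$ sequences. Hence there are at least $2^{L_k}$ outcomes, any two of which have a pair of corresponding chords at least $1/16$ apart. Every selection among them satisfies (11).

### Comparison with Arbitrary Paths of Bounded Speed

We now prove Theorem 2. Constants may also depend on $u_{\max}$.

Let $\chi\ge0$ be a smooth radial function of integral one, supported in the unit ball. Define an operator $A_j$ on $U$ by the kernel

$$A_j(x,y)=2^{jd}\sum_\gamma\chi\big(2^j(x-\gamma y)\big),$$

where $\gamma$ runs over the group generated by reflections in the faces of $U$. This kernel is nonnegative, has integral one in each variable, and vanishes for $|x-y|>2^{-j}$. It multiplies $f_{\mathbf k}$ by $\hat\chi(\pi2^{-j}\mathbf k)$. Since $\hat\chi$ decays rapidly,

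$$\sum_{j\ge0}4^{-js}\|A_j\nu\|_2^2\le C\|\nu\|_{-s}^2 .\tag{13}$$

For $j\ge3$, put $t_j=4^{-d-1}2^{j(d-1)}/u_{\max}$. The $2^{-j}$-neighborhood of the path over any time interval $[t,t+t_j]$ has volume at most $(u_{\max}t_j2^j+1)\,4^d2^{-jd}\le1/2$. Outside that neighborhood,

$$A_j(D_{t+t_j}-D_t)=-t_jA_j\mu\le-a\,t_j .$$

It follows that $\|A_jD_{t+t_j}\|_2^2+\|A_jD_t\|_2^2\ge a^2t_j^2/4$. Whenever $t_j\le T/2$, integrate this over $0\le t\le T-t_j$. Summing over $j$ with (13) gives

$$\frac1T\int_0^T\|D_t\|_{-s}^2\,dt\ge c\sum_{j\ge3,\ t_j\le T/2}4^{j(d-1-s)} .$$

For large $T$, the last sum has order $1$, $\log T$ or $T^{2-2s/(d-1)}$ in the three cases. This is the first assertion.

Finally, suppose that the support of $\mu$ splits into two disjoint nonempty compact sets. Here constants may depend on $\mu$. By applying some $A_j$ to an indicator function, choose a smooth $f:U\to[0,1]$ that equals $1$ on one set and $0$ on the other. Put

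$$h=f(1-f),\qquad \alpha=\int f\,d\mu\in(0,1),\qquad M=\sup_{t\le T}\|D_t\|_{-s}.$$

Both $f$ and $h$ have rapidly decaying cosine coefficients, and $\int h\,d\mu=0$. Hence $\int_0^Th(x(t))\,dt\le CM$.

Let $\varepsilon=\min(\alpha,1-\alpha)/6$, and take $C'$ large. On each subinterval of $[0,T]$ of length $C'M$, the average of $f(x(t))$ is within $\varepsilon$ of $\alpha$, and the average of $h(x(t))$ is at most $\varepsilon$. If $f\ge1/4$ along the whole subinterval, then $1-f\le4h$ there, which contradicts these averages. In the same way, $f\le3/4$ cannot hold throughout.

So $f(x(t))$ crosses $[1/4,3/4]$ in each such subinterval. Because the speed is bounded, each crossing contributes at least $c$ to $\int h(x(t))\,dt$. Therefore $c\lfloor T/(C'M)\rfloor\le CM$, which gives $M\ge c\sqrt T$ for $T\ge1$. This excludes $\phi_s(T)=o(T^{-1/2})$ and completes the proof. ∎
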